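# Long-range discrete Gaussian chains as approximations for fractional Brownian motion at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the scaling limit of the integer-valued Gaussian chain with couplings $J(r)\sim Kr^{-\alpha}$, $2<\alpha\le3$, at every temperature. The rescaled chain converges in Hölder spaces to a fractional Gaussian process with Hurst parameter $H=(\alpha-2)/2$. The limit, including its variance, is that of the real-valued chain. This "invisibility of the integers" was previously proved for $\alpha<3$ at high temperature. We also obtain a local limit theorem and the exact order of the variance correction for $\alpha>5/2$. For $\alpha\in(1,2)\cup(3,\infty)$ we show that the integers are visible at every temperature. The proof represents the chain as a heavy-tailed resolvent acting on lattice scores whose covariances are explicit.

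## 1. Introduction

The discrete Gaussian chain is an interface $\phi:\mathbb Z\to\mathbb Z$ in which heights at distance $r$ interact quadratically, with strength $J(r)\approx r^{-\alpha}$. Kjaer and Hilhorst (1982) studied it by duality. Fröhlich and Zegarlinski (1991) proved a roughening transition for $\alpha=2$, and conjectured fluctuations of order $N^{(\alpha-2)/2}$ for a chain of length $N$ when $2<\alpha<3$. This is the order for the real-valued chain, whose scaling limit is a rough fractional process.

Does the integer-valued chain have the same limit? Garban (2023) proved that it does at sufficiently high temperature, for $2\le\alpha<3$. He found that the integer constraint does not even change the limiting variance, as Slurink and Hilhorst (1983) had predicted for $\alpha=2$, and called this the *invisibility of the integers*. His proof uses an expansion in the spirit of Fröhlich and Spencer (1981), which requires high temperature.

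At arbitrary temperature, Coquille, van Enter, Le Ny and Ruszel (2024) proved delocalisation for $\alpha>2$. Coquille, Dario and Le Ny (2024) then found the order of the fluctuations for $2<\alpha\le3$, up to multiplicative constants. To the best of our knowledge, the existence of a scaling limit at low temperature, its Gaussianity and its variance have remained open. At low temperature the chain is flat over very long stretches, so it is not a small perturbation of the real-valued chain.

A different route to rough limits comes from time series. Wu and He (2025) show that a nearly unstable autoregression with heavy-tailed weights, driven by the score of its own likelihood, converges to a rough Ornstein–Uhlenbeck process. They write the process as a resolvent acting on scores and control that resolvent in $L^2$ by Fourier analysis. They then obtain convergence of the process itself from Hölder estimates. We carry this scheme over to the chain. There is no causal recursion here and the likelihood cannot be differentiated, so we replace the score by the likelihood ratio for inserting a unit step.

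This paper proves the invariance principle, with invisible integers, for all $2<\alpha\le3$, all temperatures, and all nonnegative couplings $J(r)\sim Kr^{-\alpha}$ with $J(1)>0$. It also shows that invisibility fails at every temperature when $1<\alpha<2$ or $\alpha>3$. The marginal exponent $\alpha=2$ is not treated.

Two ingredients are classical. Gaussian domination for lattice measures goes back to Fröhlich and Park (1978); see also Banaszczyk (1993). Bounding a variance from below by likelihood ratios is due to Barankin (1949), Hammersley (1950) and Chapman and Robbins (1951), and is close in spirit to Mermin (1967). Our observation is that, for randomly placed steps, these two bounds agree to leading order.

Section 2 introduces the model and explains the argument informally. Section 3 states and proves the main theorem. Section 4 computes the constants, measures the effect of the integers, and treats the other exponents. Section 5 concludes. Two supporting proofs are in the Appendix.

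**Notation.** For a sequence $u$, we write $\nabla u_i=u_i-u_{i-1}$ and $\hat u(k)=\sum_ju_je^{-\mathrm ijk}$. The Euclidean product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We put $\chi(s)=e^s-1-s$. Constants $c,C$ may depend on $\beta$, $J$ and fixed test functions or exponents, but not on $n$ or $N$.

## 2. Long-range discrete Gaussian chains

Fix an inverse temperature $\beta>0$ and summable couplings $J(r)\ge0$, $r\ge1$, with $J(1)>0$. For finitely supported sequences define

$$Q(u,v)=2\beta\sum_{i<j}J(j-i)(u_j-u_i)(v_j-v_i),\qquad Q(u)=Q(u,u).$$

Let $\Lambda_N=\{-N+1,\dots,N-1\}$, and extend vectors on $\Lambda_N$ by zero. The **discrete Gaussian chain** is the random vector $\phi\in\mathbb Z^{\Lambda_N}$ with law

$$\mathbb P(\phi)\propto\exp\Big(-\beta\sum_{i<j}J(j-i)(\phi_j-\phi_i)^2\Big)=e^{-Q(\phi)/2}.$$

The **real-valued chain** $\psi\in\mathbb R^{\Lambda_N}$ has density proportional to $e^{-Q(\psi)/2}$. Let $A$ be the matrix of $Q$ on $\mathbb R^{\Lambda_N}$. Then $G=A^{-1}$ is the covariance of $\psi$, and

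$$\langle f,Gf\rangle=\sup_{t\in\mathbb R^{\Lambda_N}}\{2\langle f,t\rangle-Q(t)\}.\tag{2.1}$$

We use two other expressions for $Q$. The first is

$$Q(u)=\frac1{2\pi}\int_{-\pi}^{\pi}a(k)|\hat u(k)|^2\,dk,\qquad a(k)=4\beta\sum_{r\ge1}J(r)(1-\cos rk).\tag{2.2}$$

The second holds when $\sum_r rJ(r)<\infty$. Writing $u_j-u_i$ as a sum of gradients gives

$$Q(u,v)=\sum_{i,j}U(i-j)\nabla u_i\nabla v_j,\qquad U(z)=2\beta\sum_{r>|z|}(r-|z|)J(r).\tag{2.3}$$

Thus $U$ is the interaction between two unit steps of the interface.

We now explain informally why the two chains should have the same limit. The real-valued chain is a two-sided autoregression: given the other heights, $\psi_i$ has mean $\sum_{r\ne0}p_r\psi_{i+r}$, where $p_r=J(|r|)/(2\sum J)$. The weights are heavy tailed and sum to one, and only the boundary condition prevents instability. The matrix $G$ is a multiple of their resolvent on $\Lambda_N$. Up to sign, $A\psi$ is the score, and $\psi=G(A\psi)$.

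The identity $\phi=G(A\phi)$ also holds for the integer chain, but $A\phi$ is no longer a score. For an integer vector $h$ we use instead the **lattice score**

$$S_h=\frac{\mathbb P(\phi-h)}{\mathbb P(\phi)}-1=\exp\big(Q(h,\phi)-\tfrac12Q(h)\big)-1.\tag{2.4}$$

We will see that $S_h$ and $S_{h'}$ have covariance $e^{Q(h,h')}-1$. The Gaussian scores in the same directions have covariance $Q(h,h')$.

For unit steps at distance $z$, we are therefore comparing $e^{U(z)}-1$ with $U(z)$. If $\alpha>2$, then $U(z)\to0$ and the two are equivalent at large distances. If $\alpha\le3$, then $\sum_zU(z)=\infty$ and large distances dominate. Neither fact involves the size of $\beta$.

## 3. Main results

Throughout the paper we make the following assumption.

**Assumption 1.** $J(r)\ge0$, $J(1)>0$, and $J(r)\sim Kr^{-\alpha}$ for some $K>0$ and $\alpha>1$.

The symbol $a$ is then continuous and positive on $[-\pi,\pi]\setminus\{0\}$. Comparison of (2.2) with an integral gives, as $k\to0$,

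$$a(k)\sim\begin{cases}c_\alpha|k|^{\alpha-1},&1<\alpha<3,\\ c_3k^2\log(1/|k|),&\alpha=3,\end{cases}\tag{3.1}$$

where $c_\alpha=4\beta K\int_0^\infty(1-\cos s)s^{-\alpha}ds$ for $\alpha<3$, and $c_3=2\beta K$. For $\alpha>3$ we have $a(k)\asymp k^2$. For $\alpha>2$,

$$U(z)\asymp(1+|z|)^{2-\alpha}.\tag{3.2}$$

For $2<\alpha\le3$, put $H=(\alpha-2)/2$ and

$$\sigma_n^2=\begin{cases}n^{\alpha-2},&\alpha<3,\\ n/\log(n+1),&\alpha=3,\end{cases}\qquad \mathcal E(u)=\frac{c_\alpha}{2\pi}\int_{\mathbb R}|\xi|^{\alpha-1}|\hat u(\xi)|^2d\xi,$$

$$\kappa=\frac1{2\pi c_\alpha}\int_{\mathbb R}\frac{|1-e^{\mathrm i\xi}|^2}{|\xi|^{\alpha-1}}\,d\xi .$$

Let $\mathcal H$ be the space of continuous functions on $\mathbb R$ that vanish outside $(-1,1)$ and have $\mathcal E(u)<\infty$. The Cauchy–Schwarz inequality gives $|u(x)-u(y)|^2\le\kappa|x-y|^{2H}\mathcal E(u)$. Hence $(\mathcal H,\mathcal E)$ is a reproducing kernel Hilbert space.

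Let $X$ be the centred Gaussian process whose covariance is this kernel. Equivalently, its covariance is $c_\alpha^{-1}$ times the Green function of $(-\Delta)^{(\alpha-1)/2}$ on $(-1,1)$ with zero exterior condition. For $\alpha=3$, $X$ is a multiple of a Brownian bridge. Let $B^H$ be a standard two-sided fractional Brownian motion. We extend $\phi$ to real arguments by linear interpolation.

**Theorem 1.** *Let $2<\alpha\le3$, $\beta>0$ and $0<\eta<H$.*

*(a) As $N\to\infty$, the process $(\phi_{Nx}/\sigma_N)_{x\in[-1,1]}$ converges weakly to $X$ in the Hölder space $\mathcal C^\eta([-1,1])$.*

*(b) If $n\to\infty$ and $N/n\to\infty$, then $((\phi_{nx}-\phi_0)/\sigma_n)_{x\in[-1,1]}$ converges weakly to $\sqrt\kappa\,B^H$ in the same space.*

*In both cases the finite-dimensional moment generating functions converge, and the real-valued chain has the same limit.*

*(c) For $x\in(-1,1)$, let $g_x$ be the density of $X(x)$. Then*

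$$\sup_{l\in\mathbb Z}\big|\sigma_N\,\mathbb P(\phi_{\lfloor Nx\rfloor}=l)-g_x(l/\sigma_N)\big|\to0 .$$

The proof has four steps.

1. The rescaled resolvent converges, and it can be approximated in energy by smooth profiles.
2. Poisson summation reduces the finite-dimensional limits to a single quantity, the variance deficit.
3. An exact identity expresses this deficit through lattice scores.
4. For randomly placed steps the resulting error is negligible, and Gaussian domination gives tightness.

### 3.1. Convergence of the resolvent

We treat (a) and (b) together. In the *box case*, $n=N$, $\Omega=(-1,1)$ and $Z=X$. In the *bulk case*, $N/n\to\infty$, $\Omega=\mathbb R$ and $Z=\sqrt\kappa B^H$.

Fix points $x_1,\dots,x_p\in[-1,1]$ and real numbers $\lambda_1,\dots,\lambda_p$, with $\sum_j\lambda_j=0$ in the bulk case. Put

$$f_n=\sum_j\lambda_j\delta_{\lfloor nx_j\rfloor}\big|_{\Lambda_N},\qquad V=\operatorname{Var}\sum_j\lambda_jZ(x_j).$$

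For $\alpha>2$, define also

$$v(m)=\frac1{2\pi}\int_{-\pi}^\pi\frac{|1-e^{\mathrm imk}|^2}{a(k)}\,dk .$$

By (2.2) and the Cauchy–Schwarz inequality, $|t_i-t_j|^2\le v(|i-j|)Q(t)$ for every finitely supported $t$. Therefore (2.1) gives

$$\operatorname{Var}(\psi_i-\psi_j)\le v(|i-j|).\tag{3.3}$$

**Proposition 2.** *Let $2<\alpha\le3$.*

*(i) We have $v(n)\sim\kappa\sigma_n^2$. For each $\eta<H$ and $1\le m\le2n$, we have $v(m)\le C\sigma_n^2(m/n)^{2\eta}$.*

*(ii) In both cases, $\langle f_n,Gf_n\rangle/\sigma_n^2\to V$.*

*(iii) For each $\varepsilon>0$ there is $u\in C_c^\infty(\Omega)$ such that the sequences $t^n_i=\sigma_n^2u(i/n)$ satisfy*

$$\limsup_{n\to\infty}\sigma_n^{-2}Q(Gf_n-t^n)\le\varepsilon .$$

*Proof.* See Appendix A. ∎

### 3.2. Lattice scores

In this subsection $A$ is any symmetric positive definite matrix on a finite index set, $Q(u,v)=\langle u,Av\rangle$ and $G=A^{-1}$. The integer vector $\phi$ has law proportional to $e^{-Q(\phi)/2}$, and is centred by symmetry. The **dual vector** $m$ is defined in the same way, with $4\pi^2G$ in place of $A$. The **variance deficit** is

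$$D(f)=\langle f,Gf\rangle-\mathbb E\langle f,\phi\rangle^2 .$$

**Lemma 3.** *For every $f$, we have $D(f)=4\pi^2\,\mathbb E\langle Gf,m\rangle^2\ge0$, and*

$$1-\tfrac12D(f)\le e^{-\langle f,Gf\rangle/2}\,\mathbb Ee^{\langle f,\phi\rangle}\le1.\tag{3.4}$$

*Proof.* Complete the square and apply Poisson summation to $\sum_\phi e^{-Q(\phi-Gf)/2}$. This gives

$$\mathbb Ee^{\langle f,\phi\rangle}=e^{\langle f,Gf\rangle/2}\,\mathbb E\cos\big(2\pi\langle Gf,m\rangle\big).$$

Comparing the terms of order two in $f$ yields the formula for $D(f)$. The bounds follow from $1-s^2/2\le\cos s\le1$. ∎

**Proposition 4.** *For integer vectors $h,h'$, the scores (2.4) satisfy*

$$\mathbb ES_h=0,\qquad \mathbb E[\langle f,\phi\rangle S_h]=\langle f,h\rangle,\qquad \mathbb E[S_hS_{h'}]=e^{Q(h,h')}-1.\tag{3.5}$$

*Let $(h_b)$ be a finite family of integer vectors with real weights $(w_b)$. Put $t=\sum_bw_bh_b$ and $\Xi=\sum_bw_bS_{h_b}$. Then*

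$$\mathbb E\big(\langle f,\phi\rangle-\Xi\big)^2+D(f)=Q(Gf-t)+\sum_{b,b'}w_bw_{b'}\,\chi\big(Q(h_b,h_{b'})\big).\tag{3.6}$$

*Proof.* Translation by $h$ preserves the lattice. Hence, for $F$ of at most exponential growth,

$$\mathbb E[F(\phi)(1+S_h)]=\mathbb EF(\phi+h).\tag{3.7}$$

Taking $F=1$ and $F=\langle f,\cdot\rangle$ gives the first two identities. The third follows from

$$(1+S_h)(1+S_{h'})=e^{Q(h,h')}(1+S_{h+h'}).$$

Consequently $\mathbb E[\langle f,\phi\rangle\Xi]=\langle f,t\rangle$, and $\mathbb E\Xi^2$ equals $Q(t)$ plus the double sum in (3.6). Now expand the square and use

$$Q(Gf-t)=\langle f,Gf\rangle-2\langle f,t\rangle+Q(t).\qquad∎$$

**Remark 1.** The moments in (3.5) are exactly those of the real-valued model. In one dimension this is the known fact that a discrete law can share all the moments of a lognormal law (Leipnik, 1981). Both terms on the left of (3.6) are nonnegative. A small right-hand side therefore shows both that $\langle f,\phi\rangle$ is close to a weighted sum of scores and that its variance is nearly the Gaussian one.

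### 3.3. Proof of main theorem

Let $E_T=\{-T+1,\dots,T\}$ with $T\le N$. For $i,j\in E_T$ put

$$h^{ij}=\mathbf 1_{[i,\infty)}-\mathbf 1_{[j,\infty)} .$$

This integer vector is supported in $\Lambda_T$. It has an upward step at $i$ and a downward step at $j$, that is, $\nabla h^{ij}=\delta_i-\delta_j$. By (2.3),

$$Q(h^{ij},h^{i'j'})=U(i-i')-U(i-j')-U(j-i')+U(j-j').\tag{3.8}$$

Since $0\le U\le U(0)$, this quantity is at most $2U(0)$ in absolute value.

**Proposition 5.** *Let $2<\alpha\le3$. In both the box case and the bulk case, $D(f_n)=o(\sigma_n^2)$.*

*Proof.* Fix $\varepsilon>0$, and take $u$ and $t=t^n$ from Proposition 2(iii). Choose an integer $L$ with $\operatorname{supp}u\subset(-L,L)$, taking $L=1$ in the box case. Put $T=Ln$, so that $T\le N$ for large $n$.

Give $h^{ij}$ the weight

$$w_{ij}=\frac{\nabla t_i}{2T},\qquad i,j\in E_T .$$

Because $\sum_i\nabla t_i=0$, the vector $\sum_{i,j}w_{ij}h^{ij}$ has gradient $\nabla t$. It therefore equals $t$.

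We have $|\nabla t_i|\le C\sigma_n^2/n$, and $0\le\chi(s)\le Cs^2$ for $|s|\le2U(0)$. By (3.8), the double sum in (3.6) is at most

$$C\frac{\sigma_n^4}{n^2T^2}\sum_{i,j,i',j'\in E_T}\big[U(i-i')^2+U(i-j')^2+U(j-i')^2+U(j-j')^2\big]\le C\frac{\sigma_n^4}{n}\sum_{|z|<2T}U(z)^2 .$$

On the other hand, (3.2) gives

$$\sum_{|z|<2T}U(z)\asymp n/\sigma_n^2\to\infty.\tag{3.9}$$

Since $U(z)\to0$, it follows that $\sum_{|z|<2T}U(z)^2=o(n/\sigma_n^2)$. The double sum is thus $o(\sigma_n^2)$.

Identity (3.6) now gives $\limsup D(f_n)/\sigma_n^2\le\varepsilon$, and $\varepsilon$ is arbitrary. ∎

*Proof of Theorem 1.* Apply (3.4) to $\theta f_n/\sigma_n$ with $\theta\in\mathbb R$. Propositions 2(ii) and 5 yield

$$\mathbb E\exp\big(\theta\langle f_n,\phi\rangle/\sigma_n\big)\to e^{\theta^2V/2}.\tag{3.10}$$

By (3.3) and (3.4), we also have

$$\mathbb Ee^{\theta(\phi_i-\phi_j)}\le e^{\theta^2v(|i-j|)/2}.\tag{3.11}$$

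In particular, $(\phi_{nx}-\phi_{\lfloor nx\rfloor})/\sigma_n$ is sub-Gaussian with parameter tending to zero. By Hölder's inequality, (3.10) is unchanged if the interpolated values are used. This proves convergence of the finite-dimensional moment generating functions, and hence of the finite-dimensional laws.

Let $Z_n$ denote the rescaled process in (a) or (b), and fix $\eta<\eta''<\eta'<H$. Proposition 2(i) and (3.11) give, for every $q\ge2$,

$$\mathbb E|Z_n(x)-Z_n(y)|^q\le C_q|x-y|^{q\eta'}$$

at the grid points. Linear interpolation extends this bound to all $x,y\in[-1,1]$.

The process $Z_n$ vanishes at $1$ in case (a) and at $0$ in case (b). Kolmogorov's criterion with large $q$ therefore bounds its $\mathcal C^{\eta''}$ norm in $L^q$, uniformly in $n$. The embedding $\mathcal C^{\eta''}\subset\mathcal C^\eta$ is compact, so $(Z_n)$ is tight in $\mathcal C^\eta$. This proves (a) and (b).

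The same argument applies to $\psi$, for which (3.10) follows from Proposition 2(ii) alone. Part (c) is proved in Appendix B. ∎

## 4. Explicit constants and the effect of the integers

### 4.1. The limiting variances

For $1<p<3$ we have

$$\int_0^\infty(1-\cos s)s^{-p}ds=\frac{\pi}{2\Gamma(p)\sin(\pi(p-1)/2)} .$$

Hence, for $2<\alpha<3$,

$$c_\alpha=\frac{2\pi\beta K}{\Gamma(\alpha)\cos(\pi H)},\qquad\kappa=\frac{(\alpha-1)\cot(\pi H)}{2\pi\beta K},$$

while $\kappa=1/(2\beta K)$ for $\alpha=3$.

By Blumenthal, Getoor and Ray (1961), the Green function of $(-\Delta)^s$ on $(-1,1)$, for $1/2<s<1$, has diagonal

$$\frac{(1-x^2)^{2s-1}}{(2s-1)2^{2s-1}\Gamma(s)^2}.$$

The same formula is elementary for $s=1$. Theorem 1(a) therefore gives, for every $\beta>0$ and $x\in(-1,1)$,

$$\operatorname{Var}\phi_{\lfloor Nx\rfloor}\sim\frac{(1-x^2)^{\alpha-2}}{c_\alpha(\alpha-2)2^{\alpha-2}\Gamma\big(\frac{\alpha-1}2\big)^2}\,\sigma_N^2 .$$

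For example, $\operatorname{Var}\phi_0\sim N/(4\beta\log N)$ when $J(r)=r^{-3}$.

### 4.2. The size of the correction

Let $\alpha>2$ and $R(z)=\chi(U(z))$. Both $U$ and $R$ are convex on $\{0,1,2,\dots\}$ and decrease to zero.

We use the following classical fact (Zygmund, 2002, Theorem V.1.5). If $b(0),b(1),\dots$ is convex and tends to zero, then $b(0)+2\sum_{z\ge1}b(z)\cos kz$ converges for $0<|k|\le\pi$ to a nonnegative integrable function with Fourier coefficients $b(|z|)$.

Write $\hat U$ and $\hat R$ for the functions obtained in this way. Comparing (2.2) with (2.3) shows that

$$\hat U(k)=\frac{a(k)}{4\sin^2(k/2)}\ge2\beta J(1).$$

Put $F_n(k)=\sin^2(nk/2)/\sin^2(k/2)$ and $C_\beta=\exp\big(2\pi^2/(\beta J(1))\big)-1$.

**Theorem 6.** *Let $\alpha>2$, $\beta>0$ and $n\ge1$. As $N\to\infty$, $\operatorname{Var}(\psi_n-\psi_0)\to v(n)$. Every limit point $\Delta(n)$ of $\operatorname{Var}(\psi_n-\psi_0)-\operatorname{Var}(\phi_n-\phi_0)$ satisfies*

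$$\frac{2\pi}{C_\beta}\int_{-\pi}^\pi\frac{F_n}{\hat U^2}\,dk\le\Delta(n)\le\frac1{2\pi}\int_{-\pi}^\pi\frac{F_n\hat R}{\hat U(\hat U+\hat R)}\,dk.\tag{4.1}$$

*Consequently, as $n\to\infty$:*

| Exponent | $v(n)$ | $\Delta(n)$ |
|---|---|---|
| $2<\alpha<5/2$ | $\asymp n^{\alpha-2}$ | $O(\log n)$ |
| $\alpha=5/2$ | $\asymp n^{1/2}$ | $O(\log^2n)$ |
| $5/2<\alpha<3$ | $\asymp n^{\alpha-2}$ | $\asymp n^{2\alpha-5}$ |
| $\alpha=3$ | $\asymp n/\log n$ | $\asymp n/\log^2n$ |
| $\alpha>3$ | $\asymp n$ | $\asymp n$ |

*For $\alpha>3$ there is also $c>0$ such that $\operatorname{Var}\langle f,\phi\rangle\le(1-c)\operatorname{Var}\langle f,\psi\rangle$ for all $N$ and $f$.*

*Proof.* Let $f=\delta_n-\delta_0$ and $e=\mathbf 1_{\{1,\dots,n\}}$. Then $\langle f,t\rangle=\langle e,\nabla t\rangle$ and $|\hat e|^2=F_n$.

*Step 1: the real-valued chain.* Work in the real Hilbert space of functions in $L^2(\hat U\,dk/2\pi)$ satisfying $F(-k)=\overline{F(k)}$. The identity $Q(Gf,t)=\langle e,\nabla t\rangle$ says that $\widehat{\nabla Gf}$ is the orthogonal projection of $\hat e/\hat U$ onto $\{\widehat{\nabla t}:t\in\mathbb R^{\Lambda_N}\}$.

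These subspaces increase with $N$, and their union is dense. Indeed, if $F$ is orthogonal to all of them, then the integrable function $(1-e^{\mathrm ik})F\hat U$ has no nonzero Fourier coefficient, so $F=0$.

Hence $\widehat{\nabla Gf}\to\hat e/\hat U$ in this space. The convergence also holds in $L^2(dk)$, because $\hat U$ is bounded below. It follows that

$$\langle f,Gf\rangle\to\frac1{2\pi}\int\frac{F_n}{\hat U}=v(n),\qquad\|\nabla Gf\|^2\to\frac1{2\pi}\int\frac{F_n}{\hat U^2}.\tag{4.2}$$

*Step 2: the upper bound.* Let $g$ be a finitely supported real sequence. For large $N$ put

$$\Xi=\frac1{2N}\sum_{i,j\in E_N}g_iS_{h^{ij}} .$$

By (3.5), (3.8) and $U(z)\to0$, averaging over $j$ and $j'$ gives, as $N\to\infty$,

$$\mathbb E[\langle f,\phi\rangle\Xi]\to\langle e,g\rangle,\qquad\mathbb E\Xi^2\to\sum_{i,i'}g_ig_{i'}\big(e^{U(i-i')}-1\big).$$

Since $\mathbb E(\langle f,\phi\rangle-\Xi)^2\ge0$, we obtain

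$$\liminf_{N\to\infty}\mathbb E\langle f,\phi\rangle^2\ge2\langle e,g\rangle-\frac1{2\pi}\int|\hat g|^2(\hat U+\hat R).$$

Let $\hat g$ run through the Fejér means of the bounded function $\hat e/(\hat U+\hat R)$. These converge boundedly almost everywhere, so the right side tends to $(2\pi)^{-1}\int F_n/(\hat U+\hat R)$. Subtracting from $v(n)$ proves the upper bound in (4.1).

*Step 3: the lower bound.* We apply the scores to the dual vector $m$. For $i\in E_N$, let $d^i$ be the restriction of $\delta_i-\delta_{i-1}$ to $\Lambda_N$, and put $M_{ij}=4\pi^2\langle d^i,Gd^j\rangle$. From (2.1) and $Q(t)\ge2\beta J(1)\|\nabla t\|^2$, the operator norm of $M$ is at most $2\pi^2/(\beta J(1))$.

By (3.5), the dual scores $S^*_{d^i}$ have covariance matrix $(e^{M_{ij}}-1)_{i,j}$. The operator norm is submultiplicative under entrywise products, so this matrix has norm at most $C_\beta$.

Take $\Xi^*=C_\beta^{-1}\sum_i(\nabla Gf)_iS^*_{d^i}$. Then

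$$\mathbb E\langle Gf,m\rangle^2\ge2\,\mathbb E[\langle Gf,m\rangle\Xi^*]-\mathbb E(\Xi^*)^2\ge C_\beta^{-1}\|\nabla Gf\|^2 .$$

Lemma 3 now gives

$$D(f)\ge4\pi^2C_\beta^{-1}\|\nabla Gf\|^2.\tag{4.3}$$

Together with (4.2), this proves the lower bound in (4.1).

The derivation of (4.3) is valid for every $f$. If $\alpha>3$, then $\hat U$ is bounded, so $\langle f,Gf\rangle=Q(Gf)\le C\|\nabla Gf\|^2$. The last assertion of the theorem follows.

*Step 4: the orders.* By (3.1), $\hat U(k)$ is comparable to $|k|^{\alpha-3}$, $\log(2\pi/|k|)$ or $1$ when $\alpha<3$, $\alpha=3$ or $\alpha>3$, respectively.

Split the series for $\hat R$ at $z=1/|k|$ and sum the tail by parts. Since $R(z)\le C(1+|z|)^{4-2\alpha}$, this bounds $\hat R(k)$ by a multiple of $|k|^{2\alpha-5}$, $\log(2\pi/|k|)$ or $1$ when $\alpha<5/2$, $\alpha=5/2$ or $\alpha>5/2$, respectively.

Finally, $F_n(k)\le C\min(n^2,k^{-2})$, and $F_n(k)\ge cn^2$ for $|k|\le1/n$. Inserting these bounds in (4.1) and (4.2) gives the table. ∎

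### 4.3. The range $1<\alpha<2$

In this range the same identity, applied to the dual vector, shows that the integer constraint removes the leading Gaussian fluctuations.

**Theorem 7.** *Let $1<\alpha<2$ and $\beta>0$. Then $\operatorname{Var}\sum_i\psi_i\ge cN^\alpha$, whereas, for $N\ge2$,*

$$\operatorname{Var}\sum_i\phi_i\le C\begin{cases}N,&\alpha<3/2,\\ N\log N,&\alpha=3/2,\\ N^{2\alpha-2},&\alpha>3/2.\end{cases}$$

*In particular, the ratio of the second variance to the first tends to zero.*

*Proof.* For the first bound, use (2.1) with multiples of $t_i=u(i/N)$, where $0\le u\in C_c^\infty(-1,1)$ is not identically zero. We have $\sum_it_i\asymp N$. Summation by parts gives $|\hat t(k)|\le CN(1+N|k|)^{-2}$, so $Q(t)\le CN^{2-\alpha}$ by (2.2) and (3.1).

For the second bound, apply (3.6) to the dual vector and the functional $Gf$. By Lemma 3, its variance deficit is $\mathbb E\langle f,\phi\rangle^2/(4\pi^2)$. Choose $h_i=\delta_i$ and $w_i=f_i/(4\pi^2)$. The first term on the right of (3.6) then vanishes, and we get

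$$\mathbb E\langle f,\phi\rangle^2\le\frac1{4\pi^2}\sum_{i,j}f_if_j\,\chi(4\pi^2G_{ij}).\tag{4.4}$$

Here $1/a$ is integrable. Let $\Theta$ be the Toeplitz matrix on $\Lambda_N$ with this symbol. By (2.1), (2.2) and the Cauchy–Schwarz inequality, $0\le G\le\Theta$ as quadratic forms. Hence the entries of $G$ are uniformly bounded, and $\operatorname{tr}G^2\le\operatorname{tr}\Theta^2$. Taking $f\equiv1$ in (4.4) gives

$$\operatorname{Var}\sum_i\phi_i\le C\operatorname{tr}\Theta^2 .$$

Split the symbol at $|k|=1/N$. The low frequencies contribute entries of size $O(N^{\alpha-2})$. For the high frequencies we use Parseval's identity on each row. This yields

$$\operatorname{tr}\Theta^2\le CN^{2\alpha-2}+CN\int_{1/N}^\pi k^{2-2\alpha}\,dk,$$

which is the stated bound. ∎

## 5. Conclusion

For $2<\alpha\le3$, the discrete Gaussian chain has the scaling limit of the real-valued chain at every temperature. For $1<\alpha<2$ and for $\alpha>3$, the variances of the two chains differ at leading order at every temperature. Thus, away from $\alpha=2$, invisibility of the integers depends only on the exponent of the couplings. All three conclusions come from the lattice score identities (3.5), applied to the chain or to its dual.

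Several questions remain. At $\alpha=2$ a single step has infinite energy, and the remainder in (3.6) is no longer negligible. Our argument does not decide whether invisibility persists up to the roughening temperature in that case. We also do not know whether the logarithmic bounds in Theorem 6 are sharp. Finally, non-quadratic interactions would require a substitute for the exact covariance formula.

## Appendix A. Proof of Proposition 2

Put $a_n(\xi)=n\sigma_n^2a(\xi/n)$ for $|\xi|\le\pi n$. By (3.1), $a_n(\xi)\to c_\alpha|\xi|^{\alpha-1}$ pointwise, and

$$\frac{c|\xi|^{\alpha-1}}{1+\log_+|\xi|}\le a_n(\xi)\le C(1+\xi^2).\tag{A.1}$$

For $\alpha=3$, these bounds follow from $a_n(\xi)\asymp\xi^2\log(2\pi n/|\xi|)/\log(n+1)$. A change of variables in (2.2) gives

$$\sigma_n^2Q(s)=\frac1{2\pi}\int_{|\xi|\le\pi n}a_n(\xi)\,\big|n^{-1}\hat s(\xi/n)\big|^2d\xi.\tag{A.2}$$

*Step 1: increments.* We have

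$$\frac{v(n)}{\sigma_n^2}=\frac1{2\pi}\int_{|\xi|\le\pi n}\frac{|1-e^{\mathrm i\xi}|^2}{a_n(\xi)}\,d\xi\to\kappa$$

by (A.1) and dominated convergence. Hence $v(m)\le C\sigma_m^2$ for all $m\ge1$. The definition of $\sigma_n$ gives $\sigma_m^2/\sigma_n^2\le C(m/n)^{2\eta}$ for $m\le2n$ and $\eta<H$. This proves (i).

*Step 2: smooth profiles.* Write $\ell(u)=\sum_j\lambda_ju(x_j)$. We first check that

$$V=\sup_{u\in C_c^\infty(\Omega)}\{2\ell(u)-\mathcal E(u)\}.\tag{A.3}$$

In the box case, $V$ is the supremum over $\mathcal H$, by the definition of $X$. Dilation followed by mollification shows that $C_c^\infty(-1,1)$ is dense in $\mathcal H$, which gives (A.3).

In the bulk case, put $\hat\lambda(\xi)=\sum_j\lambda_je^{-\mathrm i\xi x_j}$. The spectral representation of fractional Brownian motion gives

$$V=\frac1{2\pi}\int_{\mathbb R}\frac{|\hat\lambda(\xi)|^2}{c_\alpha|\xi|^{\alpha-1}}\,d\xi.\tag{A.4}$$

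Fourier transforms of test functions are dense in $L^2(|\xi|^{\alpha-1}d\xi)$, so (A.3) again follows.

Now fix $u\in C_c^\infty(\Omega)$ and let $s_i=u(i/n)$. This sequence is supported in $\Lambda_N$ for large $n$. We have $n^{-1}\hat s(\xi/n)\to\hat u(\xi)$, and two summations by parts bound this quantity by $C(1+|\xi|)^{-2}$ on $|\xi|\le\pi n$. By (A.1), (A.2) and dominated convergence, $\sigma_n^2Q(s)\to\mathcal E(u)$.

For $t^n=\sigma_n^2s$ it follows that

$$\sigma_n^{-2}\{2\langle f_n,t^n\rangle-Q(t^n)\}\to2\ell(u)-\mathcal E(u).\tag{A.5}$$

Together with (2.1) and (A.3), this gives $\liminf\langle f_n,Gf_n\rangle/\sigma_n^2\ge V$.

*Step 3: the upper bound in the bulk.* By (2.1), (2.2) and the Cauchy–Schwarz inequality,

$$\frac{\langle f_n,Gf_n\rangle}{\sigma_n^2}\le\frac1{2\pi}\int_{|\xi|\le\pi n}\frac{|\hat f_n(\xi/n)|^2}{a_n(\xi)}\,d\xi .$$

Since $\sum_j\lambda_j=0$, we have $|\hat f_n(\xi/n)|\le C\min(1,|\xi|)$. By (A.1) and dominated convergence, the right side tends to (A.4).

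*Step 4: the upper bound in the box.* Let $s^N=Gf_N/\sigma_N^2$. Then

$$\frac{\langle f_N,Gf_N\rangle}{\sigma_N^2}=\sigma_N^2Q(s^N)=2\langle f_N,s^N\rangle-\sigma_N^2Q(s^N).\tag{A.6}$$

This quantity is bounded, by (3.3), part (i) and $\psi_N=0$. Hence, for $|i|,|j|\le N$ and any fixed $0<\eta<H$,

$$|s_i^N-s_j^N|^2\le v(|i-j|)Q(s^N)\le C(|i-j|/N)^{2\eta}.$$

Take a subsequence along which (A.6) tends to its upper limit. By the Arzelà–Ascoli theorem, along a further subsequence the interpolated functions $x\mapsto s^N_{Nx}$ converge uniformly to a continuous function $u$ vanishing outside $(-1,1)$.

Then $\langle f_N,s^N\rangle\to\ell(u)$ and $N^{-1}\widehat{s^N}(\xi/N)\to\hat u(\xi)$. Fatou's lemma in (A.2) gives $\mathcal E(u)\le\liminf\sigma_N^2Q(s^N)<\infty$, so $u\in\mathcal H$. The upper limit of (A.6) is therefore at most $2\ell(u)-\mathcal E(u)\le V$. This completes the proof of (ii).

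*Step 5: approximation in energy.* By (ii) and (A.5),

$$\sigma_n^{-2}Q(Gf_n-t^n)\to V-\{2\ell(u)-\mathcal E(u)\}.$$

By (A.3), the limit is at most $\varepsilon$ for a suitable $u$. This proves (iii). ∎

## Appendix B. Proof of Theorem 1(c)

Let $y=\lfloor Nx\rfloor$ and $p(l)=\mathbb P(\phi_y=l)$. Let $\Xi$ be the average of $S_{h^{ij}}$ over all $i,j\in E_N$ with $i\le y<j$. Each of these shifts raises the height at $y$ by one. Hence (3.7) gives

$$p(l-1)-p(l)=\mathbb E\big[\mathbf 1_{\{\phi_y=l\}}\,\Xi\big].$$

Both indices range over sets of size comparable to $N$. By (3.5), (3.8) and (3.9),

$$\mathbb E\Xi^2\le\frac CN\sum_{|z|<2N}U(z)\le\frac C{\sigma_N^2}.$$

Applying the Cauchy–Schwarz inequality on each event $\{\phi_y=l\}$, we obtain

$$\sum_l\big(\sqrt{p(l-1)}-\sqrt{p(l)}\big)^2\le\sum_l\frac{(p(l-1)-p(l))^2}{p(l)}\le\mathbb E\Xi^2\le\frac C{\sigma_N^2}.$$

Let $q_N$ be the piecewise linear function with $q_N(l/\sigma_N)=\sqrt{\sigma_Np(l)}$. The last bound says that $\int(q_N')^2\le C$, and also $\int q_N^2\le1$. The functions $q_N^2$ are therefore uniformly bounded and uniformly equicontinuous.

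By part (a), every locally uniform limit point of $q_N^2$ equals $g_x$. Tightness of $\phi_y/\sigma_N$ and uniform equicontinuity imply that $q_N^2(z)\to0$ as $|z|\to\infty$, uniformly for large $N$. Thus $q_N^2\to g_x$ uniformly on $\mathbb R$, which is the assertion. ∎
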